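\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ret}[1]{\ulcorner #1\urcorner}
\newcommand{\step}{{\triangleright}}
\newcommand{\conv}{\mathrel{\downarrow}}
\newcommand{\cole}{\sqsubseteq}
\newcommand{\orelse}{\mathbin{\mathsf{else}}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\search}{\mathsf{search}}
\newcommand{\race}{\curlywedge}
\newcommand{\Y}{\mathsf{Y}}

\title{Least Fixed Points via a Single Coiteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partial functions can be represented in intensional type theory as maps $A\to B^\nu$ into a coinductive type of delayed values.
Capretta proved that every finitary operator on such maps has a least fixed point.
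The usual proofs run the iterates of the operator in parallel, by racing them or by enumerating pairs of an iterate and a running time.
We give a proof that needs neither device.
The fixed point is one loop, whose state is a continuation and whose body consists of case distinctions.
Its verification is no longer than that of a linear search and involves no arithmetic.
The argument is constructive and has the hypotheses and conclusions of the original theorem.
\end{abstract}

\section{Introduction}

A type theory in which all programs terminate can still describe computations that do not.
Capretta \cite{capretta} uses for this purpose the coinductive type $B^\nu$, whose elements are either results $\ret{b}$ or delayed computations $\step x$.
The main result of his article, consisting of the two theorems that close its Section~6, says that this type supports general recursion.
Suppose that the operator
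$$F\colon (A\to B^\nu)\to(A\to B^\nu)$$
is finitary, so that each of its results depends on finitely many values of its argument.
Then one can construct a function $\Y(F)$ that is a fixed point of $F$, up to finite delays, and is its least prefixed point.

The order-theoretic outline of the proof goes back to Kleene \cite{kleene}: start from the undefined function $\bot$ and take the union of the iterates $F^n\bot$.
The work lies in programming this union.
We cannot decide which iterates converge on a given input, so we must share time among all of them and prove that none is neglected.

The literature offers two ways of doing so.
Capretta races two computations against each other, and uses a second corecursive function to enter the iterates into the race one by one.
The race reappears in the work of Chapman, Uustalu, and Veltri \cite{cuv} and, with sized types, in Danielsson's Agda library \cite{danielsson}.
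The other way is the dovetailing of recursion theory, which searches a table indexed by the number of the iterate and the number of steps.
Benton, Kennedy, and Varming \cite{bkv}, building on Paulin-Mohring \cite{paulin}, obtain least upper bounds by a search of this kind.

Here we let a continuation do the scheduling.
An approximation $g$ of the fixed point can be improved by two moves.
We can unfold it, obtaining $F\,g$, or run it for one step on every input, obtaining a function $T\,g$.
Suppose that we are looking for an approximation on which some test $\varphi$ succeeds.
We try $\bot$.
If this fails, we keep $\bot$ and {\em change the test\/} to
$$\varphi'\,g=\varphi\,(T\,g)\orelse\varphi\,(F\,g),$$
which succeeds on $g$ exactly when $\varphi$ succeeds one move away from $g$.
Then we repeat.
A solution for $\varphi$ that is reached from $\bot$ by some moves gives a solution for $\varphi'$ by omitting the last move.
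This observation is the whole proof that the search is fair.

Several ingredients are borrowed.
Capretta himself uses continuations as loop states, for primitive and nested recursion, though not for his fixed point combinator.
If a test is read as a language of words in the two moves, then $\varphi'$ is the union of its two derivatives in the sense of Brzozowski \cite{brzozowski}.
The passage from a least prefixed point to a fixed point is Tarski's \cite{tarski}.
What we have not found elsewhere is the resulting combinator and its verification.

Section~\ref{sec:partial} gives the definitions and proves the basic facts about them.
Section~\ref{sec:fix} contains the construction and the main results, Theorems~\ref{thm:least} and~\ref{thm:fix}.
These two sections are the complete proof, and they assume no result from the literature.
Section~\ref{sec:compare} compares it with the earlier ones and transfers the theorems to Capretta's own combinator.
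The proofs have not been checked in a proof assistant.

\section{Partial elements and finitary operators}\label{sec:partial}

The setting is that of \cite{capretta}: intensional type theory with inductive and coinductive families and guarded corecursion \cite{gimenez}.
We add no axioms.
The types $A$ and $B$ are arbitrary; in particular, their equalities need not be decidable.
The definitions and facts of this section are Capretta's.

\begin{defi}
The type $B^\nu$ is coinductively generated by $\ret{b}$, for $b\colon B$, and $\step x$, for $x\colon B^\nu$.
We call an element {\em finished\/} if it has the form $\ret{b}$.
We put $\step^\infty=\step\step^\infty$ and $\bot=\lambda a.\step^\infty$.

The relation $x\conv b$, read ``$x$ has value $b$'', is inductively generated by
$$\frac{}{\ret{b}\conv b}\qquad\qquad\frac{x\conv b}{\step x\conv b}.$$
An element {\em converges\/} if it has a value.
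The {\em convergence order\/} $\cole$ is coinductively generated by
$$
\frac{x\conv b\quad y\conv b}{x\cole y}\ (\mathsf{value})\qquad
\frac{x\cole y}{\step x\cole\step y}\ (\mathsf{steps})\qquad
\frac{x\cole y}{\step x\cole y}\ (\mathsf{left}).
$$
{\em Equality of partial elements\/} $\approx$ is coinductively generated by the first two of these rules, with $\approx$ in place of $\cole$.
Both relations extend pointwise to $A\to B^\nu$.
\end{defi}

Inversion of the rules for $\conv$ gives two equivalences, which we use freely:
$$\ret{c}\conv b\iff c=b,\qquad\qquad \step x\conv b\iff x\conv b.$$

\begin{lem}\label{lem:basic}
Let $x,y\colon B^\nu$.
\begin{enumerate}
\item The element $x$ has at most one value, and $\step^\infty$ has none.
\item We have $x\cole y$ if and only if every value of $x$ is a value of $y$.
\item If $x$ and $y$ have the same values, then $x\approx y$.
\end{enumerate}
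\end{lem}
\begin{proof}
1. From $x\conv b$ and $x\conv c$ we get $b=c$ by induction on the first proof and inversion of the second.
A proof of $\step^\infty\conv b$ would contain a smaller proof of the same statement, so by induction there is none.

2. Assume $x\cole y$ and $x\conv b$.
We show $y\conv b$ by induction on the proof of $x\conv b$, for all $y$.
If $x\cole y$ comes from $(\mathsf{value})$, the common value is $b$ by point~1.
Otherwise $x=\step x'$ and $x'\cole y'$, where $y$ is $\step y'$ or $y'$.
The induction hypothesis gives $y'\conv b$, hence $y\conv b$.

The converse is by coinduction.
If $x=\ret{b}$, then $y\conv b$ and $(\mathsf{value})$ applies.
If $x=\step x'$, then every value of $x'$ is a value of $y$, and we use the coinductive hypothesis, guarded by $(\mathsf{left})$.

3. By coinduction.
If one of $x,y$ is $\ret{b}$, then both have value $b$ and $(\mathsf{value})$ applies.
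Otherwise $x=\step x'$ and $y=\step y'$, where $x'$ and $y'$ have the same values, and we use the coinductive hypothesis, guarded by $(\mathsf{steps})$.
\end{proof}

From here on we read $\cole$ as inclusion of values.
It is therefore a preorder, with $\bot$ as a least function.
No further proof by coinduction will be needed.

\begin{defi}
An operator $F\colon(A\to B^\nu)\to(A\to B^\nu)$ is {\em finitary\/} if, whenever $F\,f\,a\conv b$, there are finitely many pairs $(a_i,b_i)$ such that $f\,a_i\conv b_i$ for all $i$ and
$$\forall g\colon A\to B^\nu.\ \Bigl(\bigwedge_i g\,a_i\conv b_i\Bigr)\to F\,g\,a\conv b.$$
\end{defi}

A finitary operator is {\em monotone\/}.
Indeed, if $f\cole g$ and $F\,f\,a\conv b$, then the pairs chosen for $f$ also satisfy $g\,a_i\conv b_i$, so $F\,g\,a\conv b$.

\section{Fixed points by coiteration}\label{sec:fix}

Fix a finitary operator $F$.
We use two non-recursive operations on $B^\nu$:
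$$
\begin{array}{l@{\qquad\qquad}l}
\tail\,\ret{b}=\ret{b} & \ret{b}\orelse y=\ret{b}\\
\tail\,(\step x)=x & (\step x)\orelse y=y.
\end{array}
$$
The element $x\orelse y$ is always one of $x$ and $y$, and it is finished if either of them is.
For $g\colon A\to B^\nu$ we put $T\,g=\lambda a.\,\tail\,(g\,a)$.
This function has the same values as $g$ at every input.

\begin{defi}
A {\em test\/} is any function $\varphi\colon(A\to B^\nu)\to B^\nu$.
We define
\begin{align*}
\varphi' &= \lambda g.\ \varphi\,(T\,g)\orelse\varphi\,(F\,g),\\
\search\,\varphi &=
  \begin{cases}
  \ret{b} & \text{if }\varphi\,\bot=\ret{b}\\
  \step(\search\,\varphi') & \text{if }\varphi\,\bot=\step x,
  \end{cases}\\
\Y(F) &= \lambda a.\ \search\,(\lambda g.\,g\,a).
\end{align*}
\end{defi}

The only corecursive call stands directly under the constructor $\step$, so the definition is guarded.
It depends on $F$ alone, not on the proof that $F$ is finitary.
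To reason about it, we name the functions that can be reached by the two moves.

\begin{defi}
Being an {\em approximant\/} is the inductive predicate on $A\to B^\nu$ with the following clauses: $\bot$ is an approximant, and if $g$ is one, then so are $T\,g$ and $F\,g$.
\end{defi}

\begin{lem}\label{lem:search}
Let $\varphi$ be a test.
\begin{enumerate}
\item If $\search\,\varphi\conv b$, then $\varphi\,g=\ret{b}$ for some approximant $g$.
\item If $\varphi\,g$ is finished for some approximant $g$, then $\search\,\varphi$ converges.
\end{enumerate}
\end{lem}
\begin{proof}
1. By induction on the proof of convergence, for all $\varphi$.
If $\varphi\,\bot$ is finished, it is $\ret{b}$ and we take $g=\bot$.
Otherwise $\search\,\varphi'\conv b$ by a smaller proof, so $\varphi'\,h=\ret{b}$ for some approximant $h$.
Then one of $\varphi\,(T\,h)$ and $\varphi\,(F\,h)$ is $\ret{b}$.

2. By induction on the approximant $g$, for all $\varphi$.
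If $\varphi\,\bot$ is finished, the search returns at once; this covers the case $g=\bot$.
Otherwise $g$ is $T\,h$ or $F\,h$, and in both cases $\varphi'\,h$ is finished.
By the induction hypothesis $\search\,\varphi'$ converges, and hence so does $\search\,\varphi=\step(\search\,\varphi')$.
\end{proof}

\begin{lem}\label{lem:chain}
Any two approximants $g,h$ satisfy $g\cole h$ or $h\cole g$.
\end{lem}
\begin{proof}
By induction on $g$, for all $h$, with an inner induction on $h$.
If either is $\bot$, it is below the other.
An outermost $T$ can be removed from either, since it does not change values.
There remains the case $g=F\,g_0$ and $h=F\,h_0$, where $g_0$ and $h_0$ are comparable by the induction hypothesis and we apply monotonicity.
\end{proof}

\begin{lem}\label{lem:union}
We have $\Y(F)\,a\conv b$ if and only if $g\,a\conv b$ for some approximant $g$.
\end{lem}
\begin{proof}
The direction from left to right is Lemma~\ref{lem:search}(1) for the test $\lambda g.\,g\,a$.

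Conversely, let $g$ be an approximant with $g\,a\conv b$.
By induction on this proof, replacing $g$ with $T\,g$ at each step, we find an approximant that is finished at $a$.
Lemma~\ref{lem:search}(2) then gives $\Y(F)\,a\conv c$ for some $c$.
By the first direction, $h\,a\conv c$ for some approximant $h$.
The larger of $g$ and $h$, given by Lemma~\ref{lem:chain}, has both values $b$ and $c$ at $a$.
Therefore $b=c$.
\end{proof}

The two main results now follow.

\begin{thm}\label{thm:least}
We have $F\,\Y(F)\cole\Y(F)$, and $\Y(F)\cole f$ for every $f$ such that $F\,f\cole f$.
\end{thm}
\begin{proof}
Let $F\,\Y(F)\,a\conv b$, and let $(a_i,b_i)$ be the pairs given by finitarity.
By Lemma~\ref{lem:union} there are approximants $g_i$ with $g_i\,a_i\conv b_i$.
Using Lemma~\ref{lem:chain}, let $g$ be a largest one among them, or $\bot$ if there are none.
Then $g\,a_i\conv b_i$ for all $i$, so $F\,g\,a\conv b$.
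Since $F\,g$ is an approximant, Lemma~\ref{lem:union} gives $\Y(F)\,a\conv b$.

Now let $F\,f\cole f$.
We have $\bot\cole f$, and $g\cole f$ implies both $T\,g\cole f$ and $F\,g\cole F\,f\cole f$.
So every approximant is below $f$, and $\Y(F)\cole f$ by Lemma~\ref{lem:union}.
\end{proof}

\begin{thm}\label{thm:fix}
We have $F\,\Y(F)\approx\Y(F)$.
\end{thm}
\begin{proof}
From $F\,\Y(F)\cole\Y(F)$, monotonicity gives $F\,(F\,\Y(F))\cole F\,\Y(F)$.
Hence $\Y(F)\cole F\,\Y(F)$ by Theorem~\ref{thm:least}.
The two functions thus have the same values at every input, and Lemma~\ref{lem:basic}(3) applies.
\end{proof}

\section{Comparison with other constructions}\label{sec:compare}

The facts of Section~\ref{sec:partial} and Kleene's order-theoretic argument are needed, in some form, with each of the constructions mentioned in the introduction.
The saving is in the part between them, where the union of the iterates is programmed and verified.
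Write $k_n=F^n\bot$.

The racing construction consists of the recursion defining $k_n$, a corecursive binary race, and a corecursive search with a counter and an accumulator.
Soundness and termination have to be established first for the race and then for the search.
In \cite{capretta} there are three lemmas for each, and the proofs of the last three are left to the Coq development.
Lemma~\ref{lem:search} and the short argument for Lemma~\ref{lem:union} take the place of these six.

The most economical form of dovetailing that we know takes a surjection $\mathbb{N}\to\mathbb{N}\times\mathbb{N}$ and searches linearly for a pair $(n,m)$ such that $\tail^m(k_n\,a)$ is finished.
That proof needs a counterpart of each lemma of Section~\ref{sec:fix}, including the two inductions of Lemma~\ref{lem:search} for its linear search.
In addition it needs the two iterations, the enumeration of pairs, and the proof that the enumeration is onto.
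All of these additions disappear here.
Apart from the constant $\step^\infty$, the only recursive or corecursive program in our construction is $\search$.

The gain is in the proof and not in running time: round $n$ of our search may inspect $2^n$ approximants.

One might hope to do with still less, by running just $k_n\,a$ for $n$ steps in round $n$.
This cannot be proved correct for all finitary operators, because it fails in the classical set-theoretic model.
There, take $A=\mathbb{N}\cup\{\omega\}$ and $B=\{*\}$.
Let $N(f)$ be the least $n\in\mathbb{N}$ at which $f$ has no value, or $0$ if there is none, and put
$$F\,f\,0=\ret{*},\qquad F\,f\,(n+1)=f\,n,\qquad F\,f\,\omega=\step^{N(f)+2}\ret{*}.$$
This operator is finitary, since finitarity does not constrain delays.
As $N(k_n)=n$, the element $k_{n+1}\,\omega$ converges after exactly $n+2$ steps, and every round misses it.

Short constructions of fixed points are known for other statements.
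Chlipala \cite{chlipala} requires continuity at each level of fuel, and McBride \cite{mcbride} requires the operator to be given as a tree of recursive calls.
The guarded delay monad, for which see M{\o}gelberg and Zwart \cite{mz}, and the quotient inductive-inductive type of Altenkirch, Danielsson, and Kraus \cite{adk} extend the type theory and replace $B^\nu$ with another type.
Theorems~\ref{thm:least} and~\ref{thm:fix} need none of these changes.

Finally, the theorems of \cite{capretta} are phrased for one particular term.
Although the existence of least fixed points is already established, we check that this term is covered too.
Its definition, for a fixed $a\colon A$, is $\Y_{\mathrm{C}}(F)\,a=P\,0\,\step^\infty$, where
$$
\begin{array}{l@{\qquad\qquad}l}
\ret{b}\race y=\ret{b} & P\,n\,\ret{b}=\ret{b}\\
\step x\race\ret{b}=\ret{b} & P\,n\,(\step x)=\step\bigl(P\,(n+1)\,(x\race k_n\,a)\bigr).\\
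\step x\race\step y=\step(x\race y)
\end{array}
$$

\begin{prop}
For finitary $F$ we have $\Y_{\mathrm{C}}(F)\approx\Y(F)$, and Theorems~\ref{thm:least} and~\ref{thm:fix} hold for $\Y_{\mathrm{C}}(F)$.
\end{prop}
\begin{proof}
By induction on the proof of convergence, a value of $x\race y$ is a value of $x$ or of $y$.
By another such induction, a value of $P\,n\,x$ is a value of $x$ or of some $k_m\,a$.
The $k_m$ are approximants, so $\Y_{\mathrm{C}}(F)\cole\Y(F)$ by Lemma~\ref{lem:union}.

Say that $x$ {\em finishes within\/} $j$ if $\tail^j x$ is finished; every converging element finishes within some $j$.
By induction on $j$, if $x$ or $y$ finishes within $j$, then so does $x\race y$.
A second induction on $j$ shows that if $x$ finishes within $j$, then $P\,n\,x$ converges for all $n$.
It follows that, if $k_m\,a$ converges, then $P\,m\,x$ converges for all $x$.
By descending induction, the same is then true of $P\,n\,x$ for all $n\le m$.

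Now let $\Y(F)\,a\conv b$.
By induction and monotonicity every approximant is below some $k_m$, so some $k_m\,a$ converges by Lemma~\ref{lem:union}.
Hence $\Y_{\mathrm{C}}(F)\,a$ converges, and its value is $b$ because $\Y_{\mathrm{C}}(F)\cole\Y(F)$.
Thus the two functions have the same values, and by monotonicity so do their images under $F$.
All claims follow by Lemma~\ref{lem:basic}.
\end{proof}

\end{document}
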